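\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\U}{\mathbb U}
\newcommand{\V}{\mathbb V}
\newcommand{\LL}{\mathbb L}
\newcommand{\gd}{\gamma d}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{Deformations of the Shafarevich map}
\author{Claude}
\date{Autonomous unpublished manuscript}
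\maketitle

\tableofcontents

\section{Introduction}

Campana \cite{Ca} and Koll\'ar \cite{Ko93} isolated the part of a variety
which its fundamental group does not see.

\begin{defi}
Let $X$ be a compact K\"ahler manifold. An irreducible subvariety of $X$ is
\emph{$\pi_1$-small} if the fundamental group of its normalization has finite
image in $\pi_1(X)$. The \emph{$\Gamma$-reduction}, or \emph{Shafarevich map},
of $X$ is the almost holomorphic map with connected fibres whose general fibre
is $\pi_1$-small and which contracts every $\pi_1$-small subvariety through a
very general point. The dimension of its target is the
\emph{$\Gamma$-dimension} $\gd(X)$.
\end{defi}

The equality $\gd(X)=\dim X$ says that $X$ has generically large fundamental
group. The target of the $\Gamma$-reduction is unique only up to bimeromorphic
equivalence, and its choice will matter to us.

\begin{defi}
A \emph{fibration} of a projective manifold $X$ is a dominant meromorphic map
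$f:X\dashrightarrow Y$, with connected general fibre, to an irreducible normal
compact complex space. It is \emph{proper in codimension one} if it restricts
to a proper holomorphic map $X_1\to Y_1$ between Zariski open subsets with
$\op{codim}(Y\setminus Y_1)\geq 2$.
\end{defi}

Every holomorphic fibration has this property. In particular the Shafarevich
morphism has it whenever that morphism exists.

Koll\'ar \cite[18.4]{Ko95} asked how Shafarevich maps vary in families.
De~Oliveira, Katzarkov and Ramachandran \cite{dOKR} studied the question for
surfaces and conjectured that Shafarevich morphisms extend to deformations.
Campana and Claudon \cite[Conjecture~2]{Cl} conjectured that $\gd$ is constant
in K\"ahler families, and Claudon proved this for surfaces and for threefolds
not of general type. Deng, Mese and Wang \cite{DMW} proved that $\gd$ is lower
semicontinuous in projective families with linear fundamental group, and that
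it is constant in K\"ahler families with an almost faithful reductive
representation which is rigid and integral.

We prove the conjecture for projective manifolds whose $\Gamma$-reduction is
proper in codimension one, with no assumption on the fundamental group. The
issue is to show that the fibres of the $\Gamma$-reduction survive in every
deformation. The proof rests on three theorems, drawn in turn from positivity,
from the study of vector fields, and from topology.

We use the following notation. A deformation of $X$ is a proper holomorphic
submersion $\cX\to\D$ to a disk, with fibres $X_t$ and central fibre $X_o=X$.
Let $f:X\dashrightarrow Y$ be a fibration which is proper in codimension one.
Let $Y^\circ$ be a sufficiently small Zariski open set over which $f$ is
smooth, and $F$ a fibre over $Y^\circ$. We say that $F$ \emph{deforms} if $f$
extends to a proper submersion, defined over $\D$, from a neighbourhood of $F$
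in $\cX$ to an open subset of $Y^\circ\times\D$. Let $\Gamma$ be a quotient of
$\pi_1(X)$ in which $\pi_1(F)$ has trivial image, and let
$\rho:\pi_1(Y^\circ)\to\Gamma$ be the induced homomorphism. We call $Y$
\emph{generically large for $\Gamma$} if $\rho(\pi_1(Z_{\rm reg}))$ is infinite
for every irreducible subvariety $Z\subset Y^\circ$ of positive dimension
through a very general point.

\begin{theo}\label{theo-flat}
Assume that $Y$ is generically large for $\Gamma$, and that the general fibre
of $f$ fails to deform in some deformation of $X$. Then $R^1f_*\C$ contains a
nonzero unitary local system $V$ on $Y^\circ$ such that $V\otimes\cO$ is a
holomorphic subbundle of $T_{Y^\circ}$.
\end{theo}

The local system $V$ may have infinite monodromy, and a priori it may ramify
along the degenerate fibres of $f$. The second theorem excludes such
ramification.

\begin{theo}\label{theo-descent}
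The monodromy of the local system $V$ constructed in Theorem~\ref{theo-flat}
factors through $\Gamma$.
\end{theo}

The third shows that a local system of this kind leaves a trace in the
fundamental group.

\begin{theo}\label{theo-top}
Let $H$ be the kernel of $\pi_1(X)\to\Gamma$. If $R^1f_*\Q$ contains a nonzero
subvariation of Hodge structure whose monodromy factors through $\Gamma$, then
$H^1(H,\Q)\neq0$.
\end{theo}

Together they give our main result.

\begin{theo}\label{theo-main}
Let $X_o$ be a projective manifold whose $\Gamma$-reduction, for some choice of
target, is proper in codimension one. Then the general fibre of the
$\Gamma$-reduction deforms in every deformation $\cX\to\D$ of $X_o$. After
shrinking $\D$ we have $\gd(X_t)\leq\gd(X_o)$ for all $t$, with equality for
all but countably many $t$.
\end{theo}

The nearby fibres need not be projective. For families of projective manifolds
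we obtain exact invariance.

\begin{cor}\label{cor-main}
Consider a smooth proper family of projective manifolds over a connected
complex manifold. Assume that each fibre has one of the following properties:
\begin{itemize}
\item[(a)] its universal covering is holomorphically convex;
\item[(b)] it has a Shafarevich morphism, or more generally its
$\Gamma$-reduction is holomorphic for some choice of target;
\item[(c)] the target of its $\Gamma$-reduction has a smooth projective model
with no uniruled subvariety of codimension at most one.
\end{itemize}
Then the $\Gamma$-dimension is constant in the family. In particular either
all fibres have generically large fundamental group or none has.
\end{cor}

Linear fundamental groups are a special case of (a), by \cite{EKPR}. The
theorem falls short of the full Campana--Claudon conjecture in two respects.
The central fibre must be projective, and we have not removed the hypothesis
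on the $\Gamma$-reduction. That hypothesis is much weaker than holomorphic
convexity, which is now known to fail in general \cite{OAI}. It holds
trivially when $\gd(X)=\dim X$, and it holds for a suitable blow-up of any
projective manifold. Remark~\ref{rem-open} describes what is left.

The closest earlier work is Koll\'ar's study of morphisms onto non-uniruled
varieties \cite[Theorems~33 and~35]{Ko15}. He obtains deformations of such a
morphism from the vanishing of $\op{Hom}(\Omega_Y,R^1f_*\cO_X)$, and relates a
failure of this vanishing to abelian varieties. The idea of playing the
positivity of $\Omega_Y$ against the negativity of $R^1f_*\cO_X$ is his. It does
not apply directly here: the target of a $\Gamma$-reduction can be uniruled,
can have bad singularities, and is not known to be projective. We work instead
with an orbifold structure in codimension one and with plurisubharmonic
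functions. The proof of Theorem~\ref{theo-descent} is related to the theorem of
Pereira and Touzet \cite{PT} that flat foliations on non-uniruled manifolds are
tangent to abelian fibrations.

Section~\ref{sec-tools} proves the first three theorems.
Section~\ref{sec-main} deduces Theorem~\ref{theo-main} and
Corollary~\ref{cor-main}, and then treats intermediate coverings.

\section{Tools}\label{sec-tools}

We keep the notation of the introduction and put $k=\dim Y$. The space $Y$ is
Moishezon, hence an algebraic space, and we use algebraic language for it. We
abbreviate plurisubharmonic to psh.

\subsection{Obstruction tools}

Choose a projective manifold $Y'$ and a birational morphism $Y'\to Y$ which is
an isomorphism over $Y^\circ$, such that $Y'\setminus Y^\circ=\bigcup D_i$ is a
simple normal crossing divisor. Let $X'$ be a smooth projective modification of
$X$, unchanged over $Y^\circ$, which maps holomorphically to $Y'$.

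Let $\mu_i$ be a meridian of $D_i$, and $m_i$ the order of $\rho(\mu_i)$.
Suppose that a prime divisor of $X'$ dominates $D_i$ and has multiplicity $a$
in its pullback. Then $\mu_i^a$ is the image of the boundary of a small disk in
$X'$. Hence $m_i$ is finite and divides $a$. We put
\[
\Delta=\sum_i\Bigl(1-\frac1{m_i}\Bigr)D_i .
\]

We shall freely remove algebraic subsets of codimension at least two from $Y_1$
and from $Y^\circ$. So we assume that $Y_1$ is an open subset of $Y'$, that $f$
is flat over it, and that $Y_1\setminus Y^\circ$ is a smooth divisor. Let
$U\subset Y_1$ be a polydisk with coordinates $y_1,\dots,y_k$ in which this
divisor is $D_i=\{y_1=0\}$. By a \emph{chart} we mean the covering
$\widehat U\to U$ given by $y_1=z^{m_i}$, or else a polydisk in $Y^\circ$ with
$z=y_1$. Since $m_i$ divides every multiplicity of $f^*D_i$, the normalization
$\widehat X$ of $f^{-1}(U)\times_U\widehat U$ is \'etale over $f^{-1}(U)$. We
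write $\hat f:\widehat X\to\widehat U$ for the projection.

We may assume that $\cE=R^1f_*\cO_X$ is locally free on $Y_1$, and that
$R^1\hat f_*\cO_{\widehat X}$ is locally free on every chart. To see this, take
a Kawamata covering of $Y'$ with ramification index $m_i$ along $D_i$, and
resolve the main component of the pullback of $X'$. The higher direct images of
its canonical bundle are torsion free \cite[Theorem~2.1]{Ko86}, hence locally
free outside codimension two. By duality the same holds for the first direct
image of its structure sheaf. Over general points of $D_i$ this sheaf is
$R^1\hat f_*\cO_{\widehat X}$. The argument for $\cE$ needs no covering.

An ample class on $X$ polarizes the variation of Hodge structure
$\V=R^1f_*\Q$ on $Y^\circ$. We give $\cE|_{Y^\circ}=\V^{0,1}$ its Hodge metric.

\begin{claim}\label{claim-obs}
If the general fibre of $f$ does not deform in $\cX$, there is a nonzero
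homomorphism $s:\Omega_{Y_1}\to\cE$ such that, on every chart, the sections
$s(dz),s(dy_2),\dots,s(dy_k)$ have locally bounded Hodge norm.
\end{claim}

\pf Let $t$ be a coordinate on $\D$ centred at $o$, and put
$\cO_l=\cO_{\cX}/(t^{l+1})$. The sequence
\[
0\longrightarrow\cO_X\stackrel{t^l}{\longrightarrow}\cO_l\longrightarrow
\cO_{l-1}\longrightarrow0
\]
gives a connecting map $\delta_l:f_*\cO_{l-1}\to\cE$ on $Y_1$. It sends a
function $u$, with local lifts $u_\alpha$, to the class of the cocycle
$(u_\alpha-u_\beta)/t^l$. Thus $\delta_l$ is a derivation which kills multiples
of $t$. If $\delta_1,\dots,\delta_{l-1}$ vanish, then
$f_*\cO_{l-1}\to\cO_{Y_1}$ is onto with kernel $t\,f_*\cO_{l-1}$, and so
$\delta_l$ comes from a homomorphism $\Omega_{Y_1}\to\cE$.

Suppose that all the $\delta_l$ vanish. Coordinates centred at the point
$f(F)$ then lift compatibly to all $f_*\cO_l$. Together with $t$ they define a
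formal flat family of deformations of $F$ in $\cX$, with $k+1$ parameters and
injective Kodaira--Spencer map. The normal bundle of $F$ in $\cX$ is an
extension of $\cO_F$ by $\cO_F^{\oplus k}$, so it has at most $k+1$ independent
sections. Hence this bundle is trivial and the Douady space of $\cX$ is smooth
of dimension $k+1$ at $F$. The universal family maps isomorphically onto a
neighbourhood of $F$, and $F$ deforms.

So there is a first $l$ with $\delta_l\neq0$. Let $s$ be the corresponding
homomorphism. The \'etale covering $\widehat X$ inherits the thickenings
$\cO_l$, and we can repeat the construction for $\hat f$. Away from $z=0$ the
new connecting maps are pullbacks of the old ones. Since $R^1\hat f_*\cO$ is
locally free, induction shows that the first $l-1$ of them vanish on all of
$\widehat U$. The $l$-th then extends $s$ to a homomorphism
$\Omega_{\widehat U}\to R^1\hat f_*\cO$.

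Therefore each of $s(dz),s(dy_j)$ is represented, locally on $\widehat U$, by a
smooth $\bar\partial$-closed $(0,1)$-form on $\widehat X$. The fibres have
constant volume, and harmonic representatives minimize the $L^2$ norm. This
gives the bound. \epf

\subsection{Positivity tools}

We shall use two standard facts repeatedly. The first is the extension theorem
of Grauert and Remmert \cite{GR}: on a normal complex space, psh functions
extend across analytic subsets of codimension at least two. In particular
\begin{equation}\label{eq-hartogs}
\text{every psh function on $Y_1$ is constant.}
\end{equation}

The second is Griffiths' curvature formula \cite{Gr}. Let $\LL$ be a polarized
complex variation of Hodge structure with Higgs field $\theta$. Let $E$ be its
last Hodge bundle, the one which is a holomorphic quotient of $\LL\otimes\cO$.
On $E$ the flat connection is $\nabla^{\rm Ch}+\theta^*$, where
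$\nabla^{\rm Ch}$ is the Chern connection. For a holomorphic section $\sigma$
of $E$ and a tangent vector $u$,
\begin{align*}
\partial_u\bar\partial_{\bar u}\|\sigma\|^2
 &=\|\nabla^{\rm Ch}_u\sigma\|^2+\|\theta_u^*\sigma\|^2,\\
\|\sigma\|^2\,\partial_u\bar\partial_{\bar u}\log\|\sigma\|^2
 &=\|(\nabla^{\rm Ch}_u\sigma)^\perp\|^2+\|\theta_u^*\sigma\|^2,
\end{align*}
where $\perp$ is the component orthogonal to $\sigma$. Hence:
\begin{itemize}
\item[(G1)] $\log\|\sigma\|$ is psh. If it is pluriharmonic, then $\sigma$
spans a flat line in $\LL$.
\item[(G2)] If $\|\sigma\|$ is constant, then $\sigma$ is flat and
$\theta^*\sigma=0$.
\end{itemize}
We regard unitary local systems as variations of type $(0,0)$.

\begin{claim}\label{claim-psef}
If $Y$ is generically large for $\Gamma$, then $K_{Y'}+\Delta$ is
pseudoeffective.
\end{claim}

\pf The pair $(Y',\Delta)$ is klt. If the claim fails, there is a birational
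contraction $Y'\dashrightarrow Y''$ to a Mori fibre space for this pair
\cite[Corollary~1.3.3]{BCHM}. A general fibre $Z$, with the induced boundary
$\Delta_Z$, is a klt log Fano pair. By Braun's theorem \cite[Theorem~2]{Br},
the orbifold fundamental group $\pi_1(Z_{\rm reg},\Delta_Z)$ is finite.

Outside a subset of codimension two, $Y''$ is an open subset of $Y'$. So
outside a subset of codimension two, $Z$ is a submanifold of $Y'$ transverse
to the $D_i$. Therefore $\pi_1(Z\cap Y^\circ)\to\Gamma$ factors through
$\pi_1(Z_{\rm reg},\Delta_Z)$. This contradicts generic largeness. \epf

We now prove Theorem~\ref{theo-flat}, together with the following additional
property of $V$.
\begin{equation}\label{eq-chart}
\parbox{0.8\textwidth}{On every chart, $V$ extends to a local system across
$z=0$, and its flat sections are holomorphic vector fields.}
\end{equation}

\noindent{\bf Proof of Theorem~\ref{theo-flat}.}
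Take $s$ as in Claim~\ref{claim-obs}, and let $q\geq1$ be its rank. The sheaf
$\cE$ extends to a coherent sheaf on $Y$, by direct image from $X'$, and
sections of reflexive sheaves on $Y$ extend across $Y\setminus Y_1$. So $s$ is
meromorphic on $Y$. The annihilator of $\ker s$ is thus an algebraic saturated
subsheaf $\cG\subset T_{Y'}$ of rank $q$. Let $\Delta^{\rm tr}$ be the part of
$\Delta$ formed by the components to which $\cG$ is not tangent, and put
\[
L=\det\cG^*+\Delta^{\rm tr}.
\]

We may assume that $\cG$ is a subbundle on $Y_1$, and that along each $D_i$ it
is everywhere tangent or everywhere transverse. It then induces a subbundle
$\widehat\cG$ of the tangent bundle of every chart. A local generator $\xi$ of
$\det\widehat\cG^*$ is given by a wedge product of $q$ coordinate
differentials. This product contains
$dz=m_i^{-1}y_1^{1/m_i-1}dy_1$ in the transverse case, and does not contain it
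in the tangent case. So $\det\widehat\cG^*$ is the pullback of $L$.

The same computation applies at the general point of every $D_i$. It shows
that, on a Kawamata covering, the pullback of $L$ is the determinant of a
quotient of the orbifold cotangent bundle of $(Y',\Delta)$. Campana and P\u aun
\cite[Theorem~1.3]{CP} prove that, when $K_{Y'}+\Delta$ is pseudoeffective,
such a determinant has nonnegative degree on all movable classes. By
Claim~\ref{claim-psef} and \cite{BDPP}, $L$ is pseudoeffective. It therefore
has a singular metric for which $-\log|\xi|_L$ is psh.

The function
\[
\varphi=\log\|\Lambda^qs(\xi)\|-\log|\xi|_L
\]
does not depend on $\xi$. Its first term is psh off $z=0$, by (G1) applied to
$\Lambda^q\V$. It is locally bounded above by Claim~\ref{claim-obs}, so it is
psh on the whole chart. Hence $\varphi$ is a psh function on $Y_1$, and it is
constant by \eqref{eq-hartogs}. Both of its terms are then pluriharmonic on
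every chart.

It follows that $\Lambda^qs(\xi)$ has no zeros on $Y^\circ$, and by (G1) it
spans a flat line. So the image $W\subset\V^{0,1}$ of $s$ is a local subsystem
of $\V_\C$. It is unitary, because the polarization is definite on it. The dual
local system $V=W^*$ is isomorphic to $\overline W\subset\V_\C$, and the
transpose of $s$ embeds $V\otimes\cO$ in $T_{Y^\circ}$.

It remains to check \eqref{eq-chart}. On a punctured chart choose a
multivalued orthonormal flat frame $w_j$ of $W$, and numbers $a_j\in[0,1)$,
such that the sections $z^{a_j}w_j$ are single valued. Every bounded
holomorphic section of $W$ is a combination of these with coefficients
holomorphic across $z=0$. Therefore
$\|\Lambda^qs(\xi)\|=O(|z|^{\sum a_j})$. The logarithm of this norm is
pluriharmonic across $z=0$, so all $a_j$ are zero. Thus $W$ extends, and $s$
extends to a holomorphic map from $\Omega_{\widehat U}$ to it. \epf

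\subsection{Flat vector fields}

In this subsection we prove Theorem~\ref{theo-descent}. The plan is to show
that the flat sections of $V$ are translation fields on a family of abelian
varieties, and then to compare $V$ with the homology of these varieties.

By Deligne \cite[4.2]{De}, a polarized rational variation of Hodge structure
on a smooth variety is semisimple as a local system, and its isotypic
components are subvariations. Let $\U\subset\V$ be the sum of the isotypic
components to which $W$ projects nontrivially. Every irreducible constituent of
$\U_\C$ is a Galois conjugate of a constituent of $W$. Hence
\begin{equation}\label{eq-kernel}
\text{the monodromy representations of $\U$ and $V$ have the same kernel.}
\end{equation}
By \eqref{eq-chart}, $\U$ extends as a local system on every chart. It extends
as a variation too, since the Siegel space is a bounded convex domain.

\begin{claim}\label{claim-period}
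The period map of $\U$ is constant along $V$.
\end{claim}

\pf Restrict the Higgs field of $\U$ to $V$. This gives a section $\sigma$ of
the last Hodge bundle of $V^*\otimes\op{End}\U$, holomorphic on every chart.
Its norm is constant by (G1) and \eqref{eq-hartogs}. By (G2) we have
$[\theta_v^*,\theta_v]=0$ for $v\in V$. As $\theta_v$ is nilpotent, it
vanishes. \epf

Let $G$ be the monodromy group of $\U_\Z/3\U_\Z$. Let $Y^\natural$ be the
normalization of $Y$ in the corresponding \'etale Galois covering of $Y^\circ$.
If $D_i$ meets $Y_1$, the ramification index over $D_i$ divides $m_i$.

Let $B$ be a smooth projective $G$-equivariant model of the field of rational
functions on $Y^\natural$ which are constant along $V$. Let $M$ be the
normalization of the graph of $Y^\natural\dashrightarrow B$, with projections
\[
h:M\to Y,\qquad g:M\to B .
\]
The map $(h,g)$ is finite, and the general fibre $M_b$ of $g$ is normal and
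irreducible. By Bonnet's theorem on first integrals \cite{Bo}, the smallest
subvariety tangent to $V$ through a very general point of $M$ is the fibre of
$g$.

Let $B^\circ\subset B$ be a $G$-invariant Zariski open set, which we shrink as
needed, and put $M^\circ=g^{-1}(B^\circ)$. Let $M^*\subset M^\circ$ be the open
set of points over $Y^\circ$ at which $M\to Y^\natural$ is an isomorphism. Then
$M^*$ is an \'etale Galois covering of an open set $Y^*\subset Y^\circ$, with
group $G$. We may assume that $M^*\to B^\circ$ is topologically locally trivial
with connected fibres $M_b^*$, and that every divisor in $M^\circ\setminus M^*$
dominates $B^\circ$.

The period map of $\U$ is algebraic, so by Claim~\ref{claim-period} it is
constant on $M_b^*$. The monodromy of $\U$ on $M_b^*$ thus preserves a lattice
and a Hodge metric, and is finite. It is also trivial modulo $3$, hence
trivial. So on $M^*$ the local system $V$ is the pullback of a local system on
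$B^\circ$, which we still call $V$.

\begin{claim}\label{claim-regular}
The local flat sections of $V$ on $B^\circ$ define holomorphic vector fields on
$M^\circ$.
\end{claim}

\pf Let $\phi$ be a holomorphic function on an open set $U\subset Y$. Define a
section $V^n\phi$ of $(V^*)^{\otimes n}$ on $U\cap Y^\circ$ by the rule
$(v_1,\dots,v_n)\mapsto v_1\cdots v_n\phi$ for flat sections $v_j$. By
\eqref{eq-chart} it is holomorphic on every chart. Hence $\|V^n\phi\|^2$ is psh
on $U\cap Y_1$, and it extends to a psh function $\psi_n$ on $U$. In particular
it is locally bounded on $U$.

Since $M^\circ$ is normal, it suffices to work at a general point $p$ of a
divisor in $M^\circ\setminus M^*$. Let $\cO$ be the analytic local ring at $p$,
and let $v$ be a flat section. By the bound just obtained, all iterated
derivatives of $h^*\phi$ along flat sections lie in $\cO$. As $h$ is
generically a local isomorphism, $v$ is meromorphic at $p$. Consider the ring
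\[
R=\{a\in\cO:\ v^na\in\cO\text{ for all }n\}.
\]
It contains $w(h^*\phi)$ for every flat section $w$. By the chain rule it also
contains the image $R_0$ of the local ring of $Y\times B$.

The ring $\cO$ is finite over $R_0$. The extension of fraction fields is
Galois, and its group consists of the elements of $G$ which fix $p$ and act
trivially on $B$. Suppose that such an element $\tau$ fixes $R$ pointwise. It
then fixes all the functions $w(h^*\phi)$, and hence all the vector fields $w$.
A path in $M_b^*$ from a point $x$ to $\tau x$ therefore projects to a loop in
$Y^\circ$ which acts trivially on $V$. By \eqref{eq-kernel}, $\tau=1$. So $R$
and $\cO$ have the same fraction field.

We finish with Seidenberg's argument \cite{Se}. The ring homomorphism
\[
\exp(Tv):\op{Frac}\cO\longrightarrow(\op{Frac}\cO)[[T]]
\]
maps $R$ into $\cO[[T]]$. It therefore maps $\cO$ to elements of the fraction
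field of $\cO[[T]]$ which are integral over $\cO[[T]]$. This ring is normal, so
$v(\cO)\subset\cO$. \epf

Call a prime divisor $E\subset M^\circ\setminus M^*$ \emph{ramified} if its
meridian has nontrivial image under $\pi_1(M^*)\to\pi_1(Y^\circ)\to\Gamma$.

\begin{claim}\label{claim-tangent}
$V$ is tangent to every ramified divisor.
\end{claim}

\pf Let $E\subset M^\circ\setminus M^*$ be a prime divisor, and suppose that a
flat section $v$ is transverse to $E$ at a general point $p$.

We first show that $h(E)$ is a divisor. If not, $h$ contracts a germ of curve
$c\subset E$ through $p$. Near $p$ the psh functions $\psi_n\circ h$ and
$\|V^n(h^*\phi)\|^2$ agree off $E$, hence everywhere. So the vector valued
holomorphic function $V^n(h^*\phi)$ has constant norm on $c$, and is therefore
constant on $c$. This holds for all $n$ and $\phi$. By Taylor's formula, $h$
contracts $\exp(Tv)(c)$ for all small $T$. For small $T\neq0$ this curve meets
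$M^*$, where $h$ is \'etale. This is a contradiction.

Thus $E$ maps onto some $D_i$ which meets $Y_1$, and $M\to Y^\natural$ is an
isomorphism at $p$. The function $h^*y_1$ vanishes along $E$ to an order $e$
dividing $m=m_i$. By transversality, $v(h^*y_1)$ vanishes to order exactly
$e-1$. On the chart we have $v(y_1)=mz^{m-1}v(z)$ with $v(z)$ holomorphic.
Hence $e-1\geq e(m-1)/m$, which forces $e=m$. The meridian of $E$ maps to
$\rho(\mu_i)^{m_i}=1$, so $E$ is not ramified. \epf

\begin{claim}\label{claim-abelian}
After shrinking $B^\circ$, the map $M^\circ\to B^\circ$ is a smooth family of
abelian varieties, and there are no ramified divisors.
\end{claim}

\pf Let $x\in M^*$ be very general, and put $b=g(x)$. The fibre $M_b$ is a
proper algebraic space, so $\op{Aut}^0(M_b)$ is an algebraic group \cite{Ar}.
Let $A$ be its smallest algebraic subgroup containing the flows of the vector
fields of Claim~\ref{claim-regular}. The orbit $A\cdot x$ is tangent to $V$, so
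it is dense in $M_b$. It avoids the singular locus of $M_b$, and hence that of
$M$. By Claim~\ref{claim-tangent} it avoids the ramified divisors. So the
$\Gamma$-covering of $M^*$ extends to an unramified covering over the orbit.

Suppose that $A$ is not an abelian variety. Its maximal connected linear
subgroup is normal and nontrivial, so it does not fix $x$. Hence some subgroup
isomorphic to $\mathbb G_a$ or $\mathbb G_m$ moves $x$, along a curve $C$
isomorphic to $\C$ or $\C^*$. The group $\pi_1(C)$ is generated by a loop around
a puncture. The map from $C$ to $Y'$ extends to $\mathbb P^1$, so this loop maps
to a product of powers of commuting meridians $\mu_i$. Its image in $\Gamma$ has
finite order. Then the curve $h(C)$ contradicts generic largeness.

So $A$ is an abelian variety, and the orbit is all of $M_b$. In particular no
ramified divisor meets $M_b$. Since such divisors dominate $B^\circ$, there are
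none. \epf

Let $\Lambda$ be the local system on $B^\circ$ with fibres $H_1(M_b,\Z)$. Choose
a smooth projective $G$-equivariant modification $M'$ of $M$ and an invariant
K\"ahler form $\omega$ on it with rational class. We may assume that its fibres
$M'_b$ over $B^\circ$ are smooth. If $a=\dim M_b$, the formula
\[
\|\eta\|^2=\int_{M'_b}i\,\eta\wedge\bar\eta\wedge\omega^{a-1},\qquad
\eta\in H^0(M_b,\Omega^1),
\]
gives a polarization of $\Lambda$. The last Hodge bundle of $\Lambda$ has
fibres $H^0(M_b,T_{M_b})$. So Claim~\ref{claim-regular} provides an injective
holomorphic map $\iota$ from $V\otimes\cO$ to this bundle.

\begin{claim}\label{claim-iota}
The map $\iota$ embeds $V$ in $\Lambda_\C$ as a local system.
\end{claim}

\pf By (G1) the function $\|\iota\|^2$ is psh on $M^*$, which is a Zariski open
subset of $Y^\natural$. We bound it near a general point $p$ of any prime
divisor of $Y^\natural$.

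Near $p$ the map $M'\to Y^\natural$ is an isomorphism, and the foliation by the
fibres of $g$ is regular. Every point $x\in M^*$ near $p$ thus lies in a plaque
of fixed size contained in $M'_{g(x)}$. The mean value inequality on this
plaque gives $|\eta|_\omega(x)\leq C\|\eta\|$, with $C$ independent of $x$. By
\eqref{eq-chart}, unit vectors $v$ of $V$ have bounded $\omega$-length near
$p$. Hence $|\eta(v)|\leq C'\|\eta\|$, and $\|\iota\|$ is bounded near $p$.

So $\|\iota\|^2$ extends to a psh function outside a subset of codimension two,
and then to the compact normal space $Y^\natural$. It is constant. By (G2),
$\iota$ is a flat section of $V^*\otimes\Lambda_\C$. \epf

\noindent{\bf Proof of Theorem~\ref{theo-descent}.}
The pullbacks of $\Lambda$ and $\iota$ to $M^*$ are $G$-equivariant, so they
descend to $Y^*$. Let $N$ be the kernel of $\rho:\pi_1(Y^*)\to\Gamma$. Since
$\pi_1(Y^*)\to\pi_1(Y^\circ)$ is onto, by Claim~\ref{claim-iota} it is enough
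to show that $N$ acts trivially on $\Lambda$.

By Claim~\ref{claim-abelian}, the $\Gamma$-covering of $M^*$ extends to an
unramified covering of $M^\circ$. For $x\in M^*$, loops in $M_{g(x)}$ based at
$x$ then define a homomorphism $\kappa:\Lambda_x\to\Gamma$. This construction
is continuous in $x$ and compatible with $G$. Therefore
\[
\kappa(\gamma\cdot\lambda)=\rho(\gamma)\,\kappa(\lambda)\,\rho(\gamma)^{-1}
\qquad\text{for }\gamma\in\pi_1(Y^*),\ \lambda\in\Lambda_x .
\]
In particular $\kappa$ kills $n\cdot\lambda-\lambda$ for all $n\in N$.

Since $N$ is normal, the rational span $\Lambda'$ of these elements is the sum
of the isotypic components of $\Lambda_\Q$ on which $N$ acts nontrivially. So
$\Lambda'$ is a Hodge substructure. It defines a translate of an abelian
subvariety of $M_{g(x)}$, passing through $x$, whose fundamental group has
finite image in $\Gamma$. The map $h$ is finite on this subvariety. Taking $x$
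very general, generic largeness forces $\Lambda'=0$. \epf

\subsection{Topological tools}

\noindent{\bf Proof of Theorem~\ref{theo-top}.}
Let $\U\subset\V$ be the given subvariation. Its monodromy factors through
$\Gamma$, so $f^*\U$ extends to a local system $\LL$ on $X'$ on which $H$ acts
trivially. The period map extends as before, and $\LL$ is a polarized variation
of Hodge structure. By Saito's decomposition theorem \cite{Sa} for $X'\to Y'$,
the restriction map
\[
H^1(X',\LL^*)\longrightarrow H^0(Y^\circ,R^1f_*\LL^*)=\op{Hom}(\U,\V)
\]
is onto. A preimage of the inclusion $\U\subset\V$ is a class in
\[
H^1(X',\LL^*)=H^1(\pi_1(X),\LL^*)
\]
with nonzero restriction to $\pi_1(F)$. Since $\pi_1(F)$ maps into $H$, the
restriction of this class to $H$ is nonzero. As $H$ acts trivially on the
coefficients, $H^1(H,\Q)\neq0$. \epf

We shall also need the familiar fact that $\pi_1$-small subvarieties
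specialize; compare \cite{dOKR,Cl}.

\begin{prop}\label{prop-special}
Let $\cX\to\D$ be a deformation of a compact K\"ahler manifold $X_o$. After
shrinking $\D$, we have $\gd(X_t)\geq\gd(X_o)$ for all but countably many $t$.
\end{prop}

\pf Shrink $\D$ so that the fibres carry K\"ahler forms depending smoothly on
$t$, up to the boundary. The volume of a cycle in $X_t$ depends only on $t$ and
on its homology class. By Bishop's compactness theorem \cite{Bi}, each of the
countably many components of the relative cycle space is proper over $\D$.
Divide the irreducible cycles into countably many connected strata, Zariski
open in their closures, over which the normalizations form topologically
locally trivial families. The order of the image of the fundamental group is
constant on each stratum.

Suppose that, for uncountably many $t$, the $\Gamma$-reduction of $X_t$ has
fibres of a fixed dimension $e>\dim X_o-\gd(X_o)$. By countability there is a
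stratum of $\pi_1$-small $e$-dimensional cycles whose closure sweeps out
uncountably many fibres $X_t$. It then sweeps out $\cX$. So every point
$x\in X_o$ is a limit of points lying on cycles of this stratum.

These cycles lift to compact connected analytic subsets of the universal
covering of $\cX$. The lifts have bounded volume, and therefore bounded
diameter by Lelong's lower bound for the volume in a ball. A subsequence
converges to a compact analytic set of pure dimension $e$ through a lift of
$x$. Hence $x$ lies on a $\pi_1$-small subvariety of $X_o$ of dimension $e$.
For very general $x$ this is impossible. \epf

\section{Theorems on the $\Gamma$-dimension}\label{sec-main}

\subsection{Proof of the main theorem}

\noindent{\bf Proof of Theorem~\ref{theo-main}.}
Let $f:X_o\dashrightarrow Y$ be a model of the $\Gamma$-reduction which is
proper in codimension one. The image $K$ of $\pi_1(F)$ is a finite normal
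subgroup of $\pi_1(X_o)$. Put $\Gamma=\pi_1(X_o)/K$.

The base $Y$ is generically large for $\Gamma$. Indeed, let $Z\subset Y^\circ$
be a subvariety of positive dimension through a very general point, and suppose
that $\rho(\pi_1(Z_{\rm reg}))$ is finite. Then the closure of $f^{-1}(Z)$ is a
$\pi_1$-small subvariety through a very general point which $f$ does not
contract. This contradicts the definition of $f$.

Suppose that the general fibre does not deform. Theorem~\ref{theo-flat} gives
a local system $V\neq0$, and Theorem~\ref{theo-descent} shows that its
monodromy factors through $\Gamma$. By \eqref{eq-kernel} the same holds for the
nonzero subvariation $\U\subset R^1f_*\Q$. Theorem~\ref{theo-top} now gives
$H^1(K,\Q)\neq0$, which is absurd since $K$ is finite.

So $F$ deforms. For small $t$ its deformations fill an open subset of $X_t$.
They are isotopic to $F$ in $\cX$, hence $\pi_1$-small. Some of them pass
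through very general points of $X_t$, and therefore $\gd(X_t)\leq\gd(X_o)$.
Proposition~\ref{prop-special} gives equality for all but countably many $t$.
\epf

\noindent{\bf Proof of Corollary~\ref{cor-main}.}
We check that each fibre $X$ satisfies the hypothesis of
Theorem~\ref{theo-main}. This is clear in case (b). In case (a), the group
$\pi_1(X)$ acts properly discontinuously on the Remmert reduction of the
universal covering. The quotient is a normal compact complex space, and the
map from $X$ to it is a holomorphic $\Gamma$-reduction.

In case (c), let $Y$ be the given model, and resolve $X\dashrightarrow Y$ by
blowing up smooth centres. The fibres of the resolution are rationally chain
connected. So the total image $\Sigma\subset Y$ of the indeterminacy locus is a
closed set covered by rational curves contained in it. By assumption $\Sigma$
has codimension at least two, and $f$ is proper and holomorphic over
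$Y\setminus\Sigma$.

Any two points of the base are joined by a chain of holomorphic disks, so we
may assume that the base is a disk. By Theorem~\ref{theo-main}, every point $t$
has a neighbourhood on which $\gd$ equals $\gd(X_t)$ outside a countable set.
Two such neighbourhoods which overlap give the same value. Hence $\gd$ is
constant. \epf

\subsection{Intermediate coverings}

For a normal subgroup $H\subset\pi_1(X)$, the \emph{$H$-reduction} and its
dimension $\gd(X,H)$ are defined by measuring images in $\pi_1(X)/H$
\cite{Ca,Ko93}. Conjecture~2.4 of \cite{dOKR} predicts that $H$-Shafarevich
morphisms extend to deformations. Our method gives the generic form of this
statement under one condition on $H$.

\begin{thm}\label{thm-H}
Let $X_o$ be a projective manifold, and let $H\subset\pi_1(X_o)$ be a normal
subgroup with $H^1(H,\Q)=0$. Assume that the $H$-reduction of $X_o$ is proper
in codimension one for some choice of target. Then its general fibre deforms in
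every deformation of $X_o$. For small $t$ we have
$\gd(X_t,H)\leq\gd(X_o,H)$, with equality for all but countably many $t$.
\end{thm}

\pf Let $K$ be the image of $\pi_1(F)$. The normal subgroup $HK$ contains $H$
with finite index, so $H^1(HK,\Q)=0$. Repeat the proof of
Theorem~\ref{theo-main} with $\Gamma=\pi_1(X_o)/HK$. In
Proposition~\ref{prop-special}, use the covering defined by $H$ in place of the
universal covering. \epf

\begin{rem}
The condition on $H$ cannot simply be dropped. Let $X_o=E\times E'$ be a
product of elliptic curves, and let $H=\pi_1(E')$. The projection to $E$ is the
$H$-Shafarevich morphism. Now deform $X_o$ to simple abelian surfaces $X_t$.
Every curve generates such a surface, so $\gd(X_t,H)=2$, while
$\gd(X_o,H)=1$. Here $V=H^{1,0}(E')$, and its flat sections are the translation
fields of $E$.
\end{rem}

\begin{rem}\label{rem-open}
For an arbitrary projective manifold the $\Gamma$-reduction is only known to be
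almost holomorphic. The total image of its indeterminacy locus may then contain
uniruled divisors of the target. Claim~\ref{claim-obs} still produces $s$ away
from them, but $s$ may have poles along them. If that total image can be
contracted to codimension two on some normal model, Theorem~\ref{theo-main}
applies. Otherwise \eqref{eq-hartogs} is not available, and we do not know how
to exclude the poles. This is the only case in which the $\Gamma$-dimension
could still jump in a projective family.
\end{rem}

\end{document}
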